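\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[colorlinks=true]{hyperref}

\title{A Height-Free Proof of the Explicit Uniform Mordell Bound over Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\maketitle

\tableofcontents

\section{Introduction}

A curve of genus $g>1$ has only finitely many points over a number field, as Mordell predicted and Faltings \cite{Fal} proved. Over function fields of characteristic $0$, the corresponding statement for non-isotrivial curves is due to Manin \cite{Manin} and Grauert \cite{Grauert}. Dimitrov--Gao--Habegger \cite{DGH} and K\"uhne \cite{Kuhne} showed that the number of points is bounded in terms of the genus and the Mordell--Weil rank alone. For curves that cannot be defined over a number field, Yu \cite{Yu} obtained the following explicit bound.

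\begin{thm}[Yu]
\label{Yu}
Let $C$ be a smooth, projective, geometrically connected curve of genus $g>1$ over a field $K$ of characteristic $0$, with Jacobian $J$. Assume that $C$ is non-isotrivial over $\mathbb Q$. For every line bundle $\alpha$ of degree $1$ on $C$ and every subgroup $\Gamma\subseteq J(K)$ of finite rank $\rho$,
$$\sharp(i_\alpha(C(K))\cap\Gamma)\le(16g^2+32g+184)(20g)^{\rho}.$$
\end{thm}

Here $i_\alpha(P)=P-\alpha$ and $\rho=\dim_{\mathbb Q}(\Gamma\otimes\mathbb Q)$. \emph{Non-isotrivial over $\mathbb Q$} means that $C_{\bar K}$ does not descend to $\bar{\mathbb Q}$. The purpose of this article is to give a short proof of Theorem \ref{Yu} that uses no heights. It also yields smaller constants.

\begin{thm}
\label{Main}
Under the assumptions of Theorem \ref{Yu},
$$\sharp(i_\alpha(C(K))\cap\Gamma)\le12(g-1)(g+4)\,9^{\rho}.$$
In particular, the same bound holds for $\sharp C(K)$ if $J(K)$ has finite rank $\rho$.
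\end{thm}

Since $12(g-1)(g+4)<16g^2+32g+184$ and $9<20g$, this implies Theorem \ref{Yu}. It also implies the version in \cite{Yu} for a non-isotrivial curve over a function field $K=k(B)$ and a subgroup of $J(\bar K)$: such a curve is non-isotrivial over $\mathbb Q$, and we may apply the theorem over $\bar K$.

Theorem \ref{Main} will be deduced from a statement about families over a disc.

\begin{thm}
\label{local}
Let $\mathcal C\to\Delta$ be a holomorphic family of compact Riemann surfaces of genus $g>1$ over a disc, with nonzero Kodaira--Spencer class at every point. Let $P_1,\dots,P_N$ be disjoint holomorphic sections. If the sections $P_i-P_1$ of the relative Jacobian generate a group of rank at most $\rho$, then
$$N\le12(g-1)(g+4)\,9^{\rho}.$$
\end{thm}

Yu treats points of large and small height separately. For the former he makes Vojta's inequality \cite{Vojta} explicit, using admissible adelic line bundles, Siu's inequality and Dyson's lemma. For the latter he invokes the quantitative Bogomolov theorem of Looper--Silverman--Wilms \cite{LSW}. A packing argument joins the two. Yu--Yuan--Zhou \cite{YYZ} extended this method to number fields. In the non-isotrivial case they obtain, among other bounds, $1.8\cdot10^6g^3(1+5/(4\sqrt g))^\rho$, which is better than Theorem \ref{Main} for large $\rho$.

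Our proof needs none of these ingredients, nor the theorem of Manin and Grauert. The abelian integrals along the $P_i$ lie in a complex vector space of dimension at most $2g+\rho$. This forces their Taylor coefficients at a general point of $\Delta$ to satisfy linear relations, which are equations on the space of $n$-jets of sections. For an explicit $n$ the solutions form a compact set, since rescaling an unbounded sequence of them would produce a nonconstant map from $\mathbb P^1$ to a fiber. The Kodaira--Spencer class then makes this set finite, and a dimension count gives the bound. We use only classical facts on curves \cite{ACGH} and on analytic sets \cite{GR}. The method says nothing about heights, or about curves defined over $\bar{\mathbb Q}$.

The closest earlier work is Buium's \cite{Buium92,Buium93,Buium94}. The idea of confining the points to a compact subvariety of a jet space with no compact curves is his, and he used it to obtain effective, though much larger, bounds. Hrushovski--Pillay \cite{HP} and Binyamini \cite{Bin} developed B\'ezout estimates for such differential systems; see \cite{Huang} for a recent application. Our equations are a pointwise form of Manin's differential operators \cite{Manin}, and the role of the first jet space goes back to Grauert \cite{Grauert}. Passing from a group of finite rank to its complex span is also how Evertse--Zannier \cite{EZ} count solutions of unit equations. The rescaling follows Brody \cite{Brody}, whose technique Xie--Yuan \cite{XY} applied to sections over function fields. The weights and the filtration on jet polynomials are those of Green--Griffiths \cite{GG}. What we add is the explicit order of jets (Lemma \ref{arc}) and a count in few variables (Proposition \ref{count}). These two steps keep the constants small.

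From now on we work in the setting of Theorem \ref{local}. We write $t$ for the coordinate on $\Delta$, $C_t$ for the fiber over $t$, and $[v]_j$ for the coefficient of $t^j$ in a power series $v$.

\section{Equations for jets of sections}

In this section we turn the assumption on the rank into equations satisfied by the jets of $P_1,\dots,P_N$.

Choose relative holomorphic differentials $\omega_1,\dots,\omega_g$ that form a basis on every fiber, and put
$$u=(u_1,\dots,u_g),\qquad u_i(x)=\int_{P_1(t)}^x\omega_i\quad(x\in C_t).$$
This is a multivalued holomorphic map on $\mathcal C$. Two branches differ by an element of the period group $\Lambda\subseteq\mathcal O(\Delta)^g$, which has rank $2g$. By Abel's theorem, the section $P_i-P_1$ is the class of $u\circ P_i$ in $\mathcal O(\Delta)^g/\Lambda$. Let $V\subseteq\mathcal O(\Delta)^g$ be the $\mathbb C$-span of $\Lambda$ and all the $u\circ P_i$. These elements generate a group of rank at most $2g+\rho$, so
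$$\dim V\le2g+\rho.$$

For $j\ge0$, consider the space of leading coefficients
$$V_j=\{[v]_j:v\in V,\ v\equiv0\bmod t^j\}\subseteq\mathbb C^g.$$
We have $\sum_j\dim V_j=\dim V$. Also $V_0=\mathbb C^g$, because the periods of $C_0$ span $\mathbb C^g$.

\begin{lem}
\label{decreasing}
After moving the origin of $\Delta$, we have $V_{j+1}\subseteq V_j$ for all $j\ge0$.
\end{lem}

\begin{proof}
For each $j$, the linear map
$$E_j(s):V\longrightarrow(\mathbb C^g)^{j+1},\quad v\longmapsto(v(s),v'(s),\dots,v^{(j)}(s))$$
attains its largest rank for all $s$ outside a discrete subset of $\Delta$. Put the origin outside the union of these subsets. Then the kernels of $E_j(s)$ form a holomorphic vector bundle near $s=0$.

Let $v\in V$ be divisible by $t^{j+1}$. Extend it to a holomorphic family $v_s\in\ker E_j(s)$, and put $w=\partial_sv_s|_{s=0}\in V$. Differentiating $v_s^{(i)}(s)=0$ at $s=0$ gives
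$$w^{(i)}(0)=-v^{(i+1)}(0)\qquad(0\le i\le j).$$
Hence $w$ is divisible by $t^j$, and $[w]_j$ is a nonzero scalar times $[v]_{j+1}$.
\end{proof}

Fix such an origin, shrinking $\Delta$ if necessary. Let $m\ge0$ be the largest integer with $V_m=\mathbb C^g$, and let $d$ be the least positive integer with $V_{d+1}=0$. Then
\begin{equation}
\label{md}
m\le d,\qquad(g-1)m+d\le g+\rho.
\end{equation}
Indeed, if $V_1\ne0$, then $g(m+1)+(d-m)\le\dim V$; otherwise $(m,d)=(0,1)$.

After a constant linear change of the $\omega_i$, the first coordinate vanishes on the proper subspace $V_{m+1}$. Put $d_1=m$ and $d_2=\dots=d_g=d$. By Lemma \ref{decreasing}, the $i$-th coordinate vanishes on $V_j$ for every $j>d_i$. For these $j$ there is therefore a linear form $L_{ij}$ such that
\begin{equation}
\label{relation}
[v_i]_j=L_{ij}([v]_0,\dots,[v]_{j-1})\qquad\text{for all }v=(v_1,\dots,v_g)\in V.
\end{equation}

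We will use jets of order
$$n=\begin{cases}3d&\text{if }m=0,\\6d-3&\text{if }m\ge1.\end{cases}$$
In both cases $n\ge3d$. Let $X_n\to C_0$ be the space of $n$-jets at $t=0$ of local sections of $\mathcal C\to\Delta$. By a \emph{chart} we mean local coordinates $(z,t)$ on $\mathcal C$ around an open subset $U\subseteq C_0$. A jet over $U$ is then a polynomial
$$z(t)=z_0+z_1t+\dots+z_nt^n,$$
and this identifies the part of $X_n$ over $U$ with $U\times\mathbb C^n$. Give $z_j$ the \emph{weight} $j$. For a holomorphic function $\varphi(z,t)$ and $1\le j\le n$, Taylor's formula gives
\begin{equation}
\label{taylor}
[\varphi(z(t),t)]_j=\frac{\partial\varphi}{\partial z}(z_0,0)\,z_j+Q,
\end{equation}
where $Q$ is a polynomial in $z_1,\dots,z_{j-1}$ of weight at most $j$, with coefficients holomorphic in $z_0$. In particular this describes the changes of chart on $X_n$.

For $1\le i\le g$, $d_i<j\le n$ and $\xi\in X_n$, define
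$$f_{ij}(\xi)=[u_i\circ\xi]_j-L_{ij}([u\circ\xi]_0,\dots,[u\circ\xi]_{j-1}).$$

\begin{prop}
\label{equations}
\begin{itemize}
\item[(1)] Each $f_{ij}$ is a single-valued holomorphic function on $X_n$, and vanishes at the jets of $P_1,\dots,P_N$.
\item[(2)] In a chart where $\omega_i|_{C_0}=a_i(z)dz$, we have
$$f_{ij}=a_i(z_0)z_j+Q_{ij},$$
where $Q_{ij}$ is a polynomial in $z_1,\dots,z_{j-1}$ of weight at most $j$, with coefficients holomorphic in $z_0$.
\end{itemize}
\end{prop}

\begin{proof}
(1) Apply (\ref{relation}) to the elements of $\Lambda$, and then to $u\circ P_1,\dots,u\circ P_N$.

(2) Apply (\ref{taylor}) to a branch of $u$.
\end{proof}

\section{Finiteness of the set of solutions}

Let $Z\subseteq X_n$ be the set of common zeros of the $f_{ij}$. This section is devoted to the following result.

\begin{thm}
\label{finite}
The set $Z$ is finite.
\end{thm}

The proof rests on a lemma about the single curve $C_0$. It says that differentials pulled back along an arc cannot all be too close to polynomials.

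\begin{lem}
\label{arc}
Let $d\ge1$ and $n\ge3d$ be any integers, and let $\gamma:(\mathbb C,0)\to C_0$ be a holomorphic germ that is nonconstant modulo $t^{n+1}$. Suppose that for every holomorphic differential $\eta$ on $C_0$ there is a polynomial $A_\eta$ of degree less than $d$ with
$$\gamma^*\eta\equiv A_\eta(t)\,dt\pmod{t^n}.$$
Then
\begin{itemize}
\item[(1)] the linear map $\eta\mapsto A_\eta$ is injective;
\item[(2)] $n<6d-3$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Let $r\le n$ be the ramification index of $\gamma$, and let $1=l_1<\dots<l_g$ be the Weierstrass gaps at $\gamma(0)$. The vanishing orders of the $\gamma^*\eta$ with $\eta\ne0$ are exactly the numbers $rl_i-1$. The standard bound $l_i\le2i-1$ gives $l_{i+1}\le2i+1\le3l_i$.

Suppose $rl_i\le n$. Then some nonzero $A_\eta$ vanishes to order $rl_i-1$, so $rl_i\le d$. If $i<g$, it follows that $rl_{i+1}\le3d\le n$. Starting from $rl_1=r\le n$, we conclude that $rl_g\le n$. Hence $A_\eta\ne0$ whenever $\eta\ne0$.

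(2) Suppose $n\ge6d-3$. For a basis $\eta_1,\dots,\eta_g$ of differentials, write $\gamma^*\eta_i=b_i(t)dt$ and $A_i=A_{\eta_i}$. Consider an identity
$$F(b_1,\dots,b_g,b_1',\dots,b_g')=0,$$
where $F$ is a polynomial of degree at most $6$ with constant coefficients. If we replace each $b_i$ by $A_i$, the left side becomes a polynomial in $t$ that is divisible by $t^{n-1}$ and has degree at most $6d-6<n-1$. So the $A_i$ satisfy the same identity. We use this to construct a nonconstant map $\mathbb P^1\to C_0$, which is impossible.

Assume first that $C_0$ is not hyperelliptic. Its canonical image is cut out by one quartic if $g=3$, and by quadrics and cubics if $g\ge4$, by the theorem of Enriques--Babbage--Petri \cite[Chapter III, \S3]{ACGH}. The $b_i$ satisfy these equations, hence so do the $A_i$. Thus $(A_1:\dots:A_g)$ maps $\mathbb P^1$ to $C_0$. It is nonconstant by (1).

Assume now that $C_0$ is given by $y^2=p(x)$ with $\deg p\le2g+2$, and take $\eta_i=x^{i-1}dx/y$. Then
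$$x\circ\gamma=\frac{b_2}{b_1},\qquad y\circ\gamma=\frac{b_1b_2'-b_1'b_2}{b_1^3}.$$
Since $6(g-1)\ge2g+2$, there is a sextic form $G$ with $G(1,x,\dots,x^{g-1})=p(x)$. We obtain the identities
$$b_1b_{i+1}=b_2b_i\quad(1\le i<g),\qquad(b_1b_2'-b_1'b_2)^2=G(b_1,\dots,b_g),$$
and they hold for the $A_i$ as well. By (1), $A_1\ne0$ and $\tilde x=A_2/A_1$ is nonconstant. The first identities give $A_i=A_1\tilde x^{i-1}$. The last one then says that $\tilde y=(A_1A_2'-A_1'A_2)/A_1^3$ satisfies $\tilde y^2=p(\tilde x)$. So $(\tilde x,\tilde y)$ is the required map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
We first show that $Z$ is compact. Suppose not. Since $Z$ is closed and $C_0$ is compact, there are a chart and jets $z^{(\nu)}(t)$ in $Z$ such that $z_0^{(\nu)}$ converges in the chart and
$$\epsilon_\nu^{-1}:=\max_{1\le j\le n}|z_j^{(\nu)}|^{1/j}\longrightarrow\infty.$$
The coefficients of $t,\dots,t^n$ in $z^{(\nu)}(\epsilon_\nu t)$ have maximal absolute value $1$. Along a subsequence, these polynomials therefore converge to a nonconstant polynomial $\gamma(t)$ of degree at most $n$. We view $\gamma$ as a germ of a map to $C_0$. For a fixed branch of $u$ near $\gamma(0)\in C_0$, the functions
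$$w^{(\nu)}(t)=u(z^{(\nu)}(\epsilon_\nu t),\epsilon_\nu t)$$
converge uniformly near $t=0$ to $u(\gamma(t),0)$. Multiplying the equation $f_{ij}(z^{(\nu)})=0$ by $\epsilon_\nu^j$, we get
$$[w_i^{(\nu)}]_j=L_{ij}(\epsilon_\nu^j[w^{(\nu)}]_0,\ \epsilon_\nu^{j-1}[w^{(\nu)}]_1,\ \dots,\ \epsilon_\nu[w^{(\nu)}]_{j-1}).$$
The right side tends to $0$. Hence $[u_i(\gamma(t),0)]_j=0$ for $d_i<j\le n$. Differentiating in $t$, we find
$$\gamma^*\omega_i\equiv A_i(t)\,dt\pmod{t^n},\qquad\deg A_i<d_i\le d.$$
If $m=0$, then $A_1=0$, contrary to Lemma \ref{arc}(1). If $m\ge1$, then $n=6d-3$, contrary to Lemma \ref{arc}(2). So $Z$ is compact.

It now suffices to show that each irreducible component $Z'$ of $Z$ is a point. The space $X_1$ of $1$-jets consists of the tangent vectors of $\mathcal C$ along $C_0$ that project to $\partial/\partial t$. It is a bundle of affine lines over $C_0$. A holomorphic section of it would split the sequence
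$$0\longrightarrow T_{C_0}\longrightarrow T_{\mathcal C}|_{C_0}\longrightarrow\mathcal O_{C_0}\longrightarrow0,$$
whose extension class is the Kodaira--Spencer class. So $X_1$ has no holomorphic section.

By Remmert's proper mapping theorem, the image $T$ of $Z'$ in $X_1$ is a compact irreducible analytic set. Its fibers over $C_0$ are compact analytic subsets of lines, hence finite. If $T$ were not a point, it would be a finite branched cover of $C_0$. The barycenters of its fibers would then define a section of $X_1$ that is holomorphic outside a finite set and locally bounded, hence holomorphic everywhere. Therefore $T$ is a point. So $Z'$ is a compact irreducible analytic subset of a fiber $\mathbb C^n$ of $X_n$, and is itself a point.
\end{proof}

\section{Proof of the main theorem}

In this section we reduce Theorem \ref{Main} to Theorem \ref{local}, and then prove the latter by counting.

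\begin{proof}[Proof of Theorem \ref{Main}]
Take any distinct points $P_1,\dots,P_N\in C(K)$ with $i_\alpha(P_i)\in\Gamma$. The differences $P_i-P_1$ lie in $\Gamma$, so they generate a group of rank at most $\rho$.

Spread out $C_{\bar K}$ and these points to a smooth projective family of curves with $N$ disjoint sections over $S=\mathrm{Spec}\,R$, where $R\subseteq\bar K$ is a finitely generated $\bar{\mathbb Q}$-algebra. After localizing, $S$ is smooth. Every linear relation among the $P_i-P_1$ holds at the generic point of $S$, and hence on the whole relative Jacobian.

The moduli map $S\to M_g$ is nonconstant, because $C_{\bar K}$ does not descend to $\bar{\mathbb Q}$. The Kodaira--Spencer map is the differential of the local classifying map to Teichm\"uller space, so it is nonzero on some tangent vector of the connected manifold $S(\mathbb C)$. Restrict the family to a small disc tangent to this vector, and apply Theorem \ref{local}.

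For the last assertion, take $\Gamma=J(K)$.
\end{proof}

We return to the notation of Sections 2 and 3. The next proposition is a weighted B\'ezout inequality, which we prove directly.

\begin{prop}
\label{count}
We have
$$N\le4(g-1)\frac{(m+1)\,n^{m+1}}{m!}.$$
\end{prop}

\begin{proof}
Let $W$ be the divisor of $\omega_1$ on $C_0$. At most $2g-2$ of the sections pass through $W$. Let $\xi_1,\dots,\xi_M\in Z$ be the jets of the others. They lie over distinct points $x_1,\dots,x_M$ of $C_0\setminus W$.

\medskip
\emph{Step 1: elimination.} Let $Y$ be the subset of $X_n$ lying over $C_0\setminus W$ and defined by $f_{1j}=0$ for $m<j\le n$. In a chart, write $a=a_1(z_0)$ and $y_j=az_j$, and give $y_j$ the weight $j$. By Proposition \ref{equations}(2), the equations of $Y$ can be solved successively for $z_{m+1},\dots,z_n$. So $Y$ is a manifold of dimension $m+1$, with coordinates $z_0,y_1,\dots,y_m$. We claim that in every chart, including those that meet $W$,
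\begin{equation}
\label{poles}
a^{2n-1}f_{ij}|_Y\ \text{ is a polynomial in $y_1,\dots,y_m$ of weight at most $n$,}
\end{equation}
with coefficients holomorphic on the whole chart.

Put $\zeta_j=a^{2j-1}z_j$ for $j\ge1$, again of weight $j$. A monomial in $z_1,\dots,z_n$ of weight $w$ and degree $r$ equals $a^{-(2w-r)}$ times the same monomial in $\zeta_1,\dots,\zeta_n$. Every monomial of $Q_{1j}$ satisfies $2w-r\le2j-2$: either $w<j$, or $w=j$ and $r\ge2$ because $z_j$ does not occur. Hence $a^{2j-2}f_{1j}-\zeta_j$ is a polynomial in $\zeta_1,\dots,\zeta_{j-1}$ of weight at most $j$, with holomorphic coefficients. By induction, on $Y$ each $\zeta_j$ is a polynomial in $\zeta_1,\dots,\zeta_m$ of weight at most $j$, with holomorphic coefficients. Every monomial of $f_{ij}$ satisfies $2w-r\le2n-1$, and $\zeta_j=a^{2j-2}y_j$. This proves (\ref{poles}).

\medskip
\emph{Step 2: many independent functions.} By Theorem \ref{finite}, the $f_{ij}$ have finitely many common zeros on $Y$. A general linear combination of them therefore vanishes identically on none of any finitely many given irreducible germs of positive dimension in $Y$. Choosing $m+1$ such combinations in turn, we obtain a map
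$$\phi=(\phi_0,\dots,\phi_m):Y\longrightarrow\mathbb C^{m+1}$$
for which $\xi_1,\dots,\xi_M$ are isolated points of $\phi^{-1}(0)$. Choose meromorphic functions $h_1,\dots,h_M$ on $C_0$ with $h_i(x_j)=\delta_{ij}$, and pull them back to $Y$.

We claim that the $h_i$ are linearly independent over $\mathbb C[\phi_0,\dots,\phi_m]$. Suppose $\sum_ih_iG_i(\phi)=0$ with polynomials $G_i$. A holomorphic map between manifolds of the same dimension is open near an isolated point of a fiber. So every small $s\in\mathbb C^{m+1}$ has a preimage $\xi_j(s)$ close to $\xi_j$, for each $j$. The matrix $(h_i(\xi_j(s)))$ is close to the identity, so $G_i(s)=0$ for all $i$ and all small $s$. Hence every $G_i$ is zero.

It follows that for each integer $k\ge1$ the functions
$$h_i\,\phi_0^{c_0}\cdots\phi_m^{c_m}\qquad(1\le i\le M,\quad c_0+\dots+c_m\le k)$$
span a space $H_k$ of dimension $M\binom{k+m+1}{m+1}$.

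\medskip
\emph{Step 3: an upper bound for $\dim H_k$.} Let $E$ be an effective divisor bounding the poles of all the $h_i$, and put $D_k=k(2n-1)W+E$. By (\ref{poles}), an element of $H_k$ is in every chart a polynomial in $y_1,\dots,y_m$ of weight at most $kn$, whose coefficients are local sections of $\mathcal O(D_k)$.

Order the monomials $y^\beta$ lexicographically, with $y_m>\dots>y_1$. By (\ref{taylor}), a change of chart adds to $y_j$ a polynomial in $y_1,\dots,y_{j-1}$. So it changes $y^\beta$ only by smaller monomials. Consider the elements of $H_k$ that involve, in every chart, no monomial larger than $y^\beta$. For these, the coefficient of $y^\beta$ is independent of the chart and is a global section of $\mathcal O(D_k)$. We thus obtain a filtration of $H_k$, indexed by the monomials of weight at most $kn$, whose successive quotients embed in $H^0(C_0,\mathcal O(D_k))$. Therefore
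$$M\binom{k+m+1}{m+1}\le\sharp\{\beta\in\mathbb Z_{\ge0}^m:\beta_1+2\beta_2+\dots+m\beta_m\le kn\}\cdot(\deg D_k+1).$$
As $k\to\infty$, the first factor on the right is asymptotic to the volume $(kn)^m/(m!)^2$ of the corresponding simplex. The second is asymptotic to $k(2n-1)(2g-2)$. Comparing the coefficients of $k^{m+1}$ gives
$$M\le(2g-2)(2n-1)\frac{(m+1)\,n^m}{m!}.$$
The proposition follows, since $N\le M+2g-2$ and $n^m\ge m!$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
If $m=0$, then $n=3d\le3(g+\rho)$ by (\ref{md}). Proposition \ref{count} gives
$$N\le12(g-1)(g+\rho)\le12(g-1)(g+4)\,9^\rho.$$

Now let $m\ge1$. By (\ref{md}), we have $m\le d$ and
$$(m-1)+(d-1)\le(g-1)(m-1)+(d-1)\le\rho.$$
Proposition \ref{count} reads $N\le4(g-1)\sigma(m,d)$, where
$$\sigma(p,q)=\frac{(p+1)(6q-3)^{p+1}}{p!}.$$
For $1\le p\le q$,
$$\frac{\sigma(p,q+1)}{\sigma(p,q)}\le\Big(1+\frac2{2q-1}\Big)^{q+1}\le9,\qquad
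\frac{\sigma(p+1,p+1)}{\sigma(p,p+1)}=\frac{p+2}{p+1}\cdot\frac{6p+3}{p+1}\le9.$$
In the first estimate, the middle term equals $9$ for $q=1$ and is at most $e^2$ for $q\ge2$. We can pass from $(1,1)$ to $(m,d)$ in $m+d-2$ such steps, along
$$(1,1),\ (1,2),\ (2,2),\ (2,3),\ \dots,\ (m,m),\ (m,m+1),\ \dots,\ (m,d).$$
Since $\sigma(1,1)=18$, we get $\sigma(m,d)\le18\cdot9^\rho$. Hence
$$N\le72(g-1)\,9^\rho\le12(g-1)(g+4)\,9^\rho.\qedhere$$
\end{proof}

\end{document}
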